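# The exact dimension of the global attractor of the two-dimensional nematic liquid crystal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grasselli and Wu proved that the two-dimensional nematic liquid crystal system with kinematic transport has a global attractor of finite fractal dimension. We compute this dimension. For all values of the parameters, the fractal and Hausdorff dimensions both equal $2\,\#\{k\in\mathbb Z^2:2\pi\eta|k|<1\}$, where $\eta$ is the Ginzburg–Landau parameter. We also find the smallest possible dimension of an exponential attractor. The upper bounds come from a general covering theorem for $C^\infty$ gradient-like maps of Hilbert space, which requires neither hyperbolicity nor transversality.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ consider the system for a velocity $v$ and a director $d$, both with values in $\mathbb R^2$:

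$$
\begin{aligned}
&v_t+v\cdot\nabla v-\nu\Delta v+\nabla P=-\lambda\nabla\cdot\big[\nabla d\odot\nabla d-\alpha\,\mu\otimes d+(1-\alpha)\,d\otimes\mu\big],\qquad \nabla\cdot v=0,\\
&d_t+v\cdot\nabla d-\alpha(\nabla v)d+(1-\alpha)(\nabla v)^Td=-\gamma\mu,\\
&\mu=\mu(d)=-\Delta d+f(d),\qquad f(d)=\eta^{-2}(|d|^2-1)d.
\end{aligned}\tag{1.1}
$$

Here $\nu,\lambda,\gamma>0$, $\alpha\in[0,1]$ and $\eta\in(0,1]$. Let $H$ be the space of divergence-free $L^2$ fields with mean zero, and put $X^s=(H\cap H^s)\times H^{s+1}$. The system generates a semigroup $\Sigma(t)$ on $X^1$ [WXL].

Let $\mathcal N(Y,\varepsilon)$ be the least number of closed $\varepsilon$-balls needed to cover a set $Y$. The fractal dimension of $Y$ is
$$\dim_FY=\limsup_{\varepsilon\to0}\frac{\log\mathcal N(Y,\varepsilon)}{\log(1/\varepsilon)}.$$
It is at least the Hausdorff dimension $\dim_HY$. An *exponential attractor* is a compact, positively invariant set of finite fractal dimension that attracts each bounded set at an exponential rate.

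### Previous results

Wu, Xu and Liu [WXL] proved that (1.1) is globally well posed and that each solution converges to an equilibrium. Grasselli and Wu [GW] proved that there is a smooth connected global attractor $\mathcal A$ with $\dim_F\mathcal A<\infty$. They gave no explicit bound, and left open whether $\Sigma(t)$ is Lipschitz on $X^1$.

Attractors for the model without kinematic transport were studied by Shkoller [Sh] and Bosia [Bo]. Frigeri and Rocca [FR] constructed trajectory attractors in three dimensions. Gal and Tebou [GT] obtained finite-dimensional global and exponential attractors for a family of regularized Ericksen–Leslie systems. To our knowledge, the dimension of $\mathcal A$ has not been determined before.

For a gradient system with finitely many equilibria, all hyperbolic, the Hausdorff dimension of the attractor is the largest instability index (Babin and Vishik [BV]). This does not apply to (1.1), because rotating the values of $d$ turns each nonzero equilibrium into a circle of equilibria.

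The fractal dimension is harder, even in the hyperbolic case. Ilyin, Kostianko and Zelik [IKZ, §§1, 6] report examples in which it exceeds the Hausdorff dimension, and they pose the problem of estimating it for gradient damped wave equations. The standard upper bound is the Lyapunov dimension. For (1.1) this is strictly larger than the value found below, as one sees by linearizing at zero.

### New results

Define
$$N=2\,\#\{k\in\mathbb Z^2:2\pi\eta|k|<1\},\qquad \overline N=2\,\#\{k\in\mathbb Z^2:2\pi\eta|k|\le1\}.$$

**Theorem A.** *For all $\nu,\lambda,\gamma>0$, $\alpha\in[0,1]$ and $\eta\in(0,1]$, the following hold in $X^1$.*

1. *The global attractor satisfies*
$$\dim_F\mathcal A=\dim_H\mathcal A=N.$$
2. *There is an exponential attractor of fractal dimension $\overline N$, and no exponential attractor has smaller fractal dimension.*
3. *Each map $\Sigma(t):X^1\to X^1$ is real analytic. Near the origin, $\mathcal A$ is a real analytic manifold of dimension $N$.*

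Thus the dimension is independent of $\nu,\lambda,\gamma,\alpha$. It equals $2$ for $\eta\ge1/(2\pi)$, and it is $\frac1{2\pi\eta^2}+O(\eta^{-1})$ as $\eta\to0$. Bifurcation values are included: at $\eta=1/(2\pi)$ the global attractor has dimension $2$, while the smallest exponential attractors have dimension $10$.

The covering theorem also solves the problem of [IKZ] for systems with hyperbolic equilibria whose time-one map is $C^\infty$.

**Theorem B.** *Let $S$ be a $C^\infty$ map of a Hilbert space with a compact global attractor $\mathcal A$. Suppose there is a continuous $\Phi:\mathcal A\to\mathbb R$ with $\Phi(Sx)<\Phi(x)$ unless $Sx=x$. Suppose $S$ has finitely many fixed points, each hyperbolic with a finite-dimensional unstable space. Then $\dim_F\mathcal A=\dim_H\mathcal A$, and both equal the largest dimension of these unstable spaces.*

The following example explains the role of infinite smoothness. Put $a=2r+1$ and take the $C^r$ curve $y=(x-1)^a\sin\frac1{x-1}$, $1\le x\le2$. Its $n$th image under the saddle $(x,y)\mapsto(x/2,2y)$ has about $2^{n/a}$ strands crossing the strip $|y|\le1$, at mutual distances at least of order $2^{-n(1+2/a)}$. So the union of the images has fractal dimension at least $1+1/(a+2)$ in that strip. For $C^\infty$ maps, Yomdin's reparametrization method [Y, Gr] excludes such accumulation.

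Section 2 proves the covering theorem and Theorem B. Sections 3 and 4 verify its hypotheses for (1.1), and Section 5 proves Theorem A.

## 2. A covering theorem for smooth maps

In this section $X$ is a real Hilbert space with norm $|\cdot|$, the map $S:X\to X$ is $C^\infty$, and $K$ is a nonempty compact set with $SK\subset K$.

By continuity and compactness, each derivative of each iterate of $S$ is bounded on some uniform neighbourhood of $K$. Fix $\rho_0>0$ and $\ell\ge2$ such that $|DS|\le\ell$ at all points within distance $\rho_0$ of $K$. Write $O(x,\tau)$ for an open ball, and
$$O_n(x,\rho)=\{y:|S^jy-S^jx|\le\rho\ \text{ for }0\le j\le n\}.$$
An *$m$-disc* is the image of $[0,1]^m$ under a $C^\infty$ map defined near that cube. The map need not be an immersion.

The first hypothesis says that orbits fluctuate a bounded number of times.

**(F)** For every $\tau>0$ there is an integer $q$ with the following property. For all $x\in K$ and $0\le n_0<\dots<n_q$, at least one of the $q$ segments $\{S^jx:n_{i-1}\le j\le n_i\}$ has diameter less than $\tau$.

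The second hypothesis is local. A fixed point $e\in K$ is *$m$-tracked in $K$* if there are an open set $U\ni e$, an $m$-disc $D$ and $\theta\in(0,1)$ with the following property. Whenever $x\in K$ and $x,Sx,\dots,S^nx\in U$, some $y\in D$ satisfies
$$|S^jy-S^jx|\le\theta^j\qquad(0\le j\le n).\tag{2.1}$$

**Theorem 2.1.** *Assume (F), and assume that every fixed point in $K$ is $m$-tracked in $K$. Then there is an integer $\Lambda\ge1$ such that, for every $\delta>0$,*
$$\mathcal N(S^{\Lambda k}K,e^{-k})\le C_\delta\,e^{(m+\delta)k}\qquad(k=1,2,\dots).\tag{2.2}$$
*In particular, if $SK=K$, then $\dim_FK\le m$.*

### 2.1. A criterion for tracking

Say that a fixed point $e$ has *finite index* $m(e)$ if $X=X_+\oplus X_-$, where:

- the two subspaces are closed and invariant under $T=DS(e)$;
- $\dim X_+=m(e)<\infty$;
- the restrictions $T_+$ and $T_-$ have spectra in $\{|\zeta|\ge1\}$ and $\{|\zeta|<1\}$, respectively.

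So the index counts neutral directions as well as unstable ones. It is finite whenever $T$ is compact. Let $P_\pm$ be the projections of the splitting.

**Lemma 2.2.** *Let $e$ have finite index. For every $\theta<1$ close enough to $1$ there is $\tau>0$ with the following property. If $x,\dots,S^nx\in O(e,\tau)$, $\xi\in X_+$ and $|\xi|\le\tau\theta^n$, then some $y\in e+X_+$ satisfies (2.1) and $P_+(S^ny-S^nx)=\xi$.*

*In particular, if $e\in K$, then $e$ is $m$-tracked in $K$ for every $m\ge m(e)$.*

*Proof.* We use the Lyapunov–Perron method. Take $e=0$ and write $S=T+g$, so that $Dg(0)=0$. Choose $a_1<\theta<a_2<1$ with $a_1$ larger than the spectral radius of $T_-$. There is an equivalent norm with
$$|w|_*=\max(|P_+w|_*,|P_-w|_*),\qquad |T_-|_*\le a_1,\qquad |T_+^{-1}|_*\le a_2^{-1}.$$

Put $x_j=S^jx$, and suppose $|x_j|_*\le\tau'$ for $j\le n$ and $|\xi|_*\le\tau'\theta^n$. For a sequence $(w_j)_{j=0}^n$ put $h_i=g(x_i+w_i)-g(x_i)$, and consider the equations
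$$w_j=T_+^{j-n}\xi-T_-^jP_-x+\sum_{0\le i<j}T_-^{j-1-i}P_-h_i-\sum_{j\le i<n}T_+^{j-1-i}P_+h_i.$$
Use the norm $\max_j\theta^{-j}|w_j|_*$. The first two terms together have norm at most $\tau'$. On the ball of radius $2\tau'$, the right side has Lipschitz constant at most
$$\Big(\frac1{\theta-a_1}+\frac1{a_2-\theta}\Big)\sup_{|w|_*\le3\tau'}|Dg(w)|_*.$$
This is at most $1/2$ for small $\tau'$, independently of $n$. Hence there is a solution in that ball.

The solution satisfies $w_{j+1}=Tw_j+h_j$, $P_-w_0=-P_-x$ and $P_+w_n=\xi$. Thus $y=x+w_0\in X_+$ and $S^jy=x_j+w_j$. Taking $\tau'$ and then $\tau$ small gives the assertion in the original norm.

For the last statement take $\xi=0$. Then $y$ lies in a fixed cube of $e+X_+$. ∎

### 2.2. Yomdin's estimate in Hilbert space

We use the following result of Yomdin and Gromov [Y, Gr]. Complete proofs are in [Bu, BN].

**Algebraic Lemma.** *Let $Z\subset[0,1]^n$ be a semialgebraic set of dimension at most $m$, defined by polynomials whose degrees sum to at most $\beta$. For each $r$ there is a constant $c=c(n,m,r,\beta)$ such that $Z$ is covered by the images of at most $c$ maps $(0,1)^m\to Z$ of class $C^r$, whose derivatives up to order $r$ are bounded by $c$.*

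The next lemma follows Yomdin's argument. We give the proof because the constants must not depend on the dimension of $X$.

**Lemma 2.3.** *Given $m$ and $\delta>0$, there is $\rho\in(0,\rho_0]$ such that, for every $m$-disc $D$,*
$$\mathcal N\big(S^n(D\cap O_n(x,\rho)),\varepsilon\big)\le C_{D,\delta}\,e^{\delta n}\varepsilon^{-m}\qquad(x\in K,\ n\ge0,\ 0<\varepsilon\le1).$$

*Proof.* The case $m=0$ is trivial. Let $I=(0,1)^m$, with the maximum norm. Call a $C^r$ map $\sigma:I\to X$ an *$r$-chart* if $|D^i\sigma|\le1$ for $1\le i\le r$. Its image has diameter at most $1$ and is covered by $(2/\varepsilon)^m$ balls of radius $\varepsilon$. If the derivatives of a map are bounded by $C\ge1$ instead of $1$, subdivision of $I$ covers its image by $(2C)^m$ $r$-charts.

*One step.* Let $\mathbb B$ be the closed unit ball of $X$. Let $G:O(0,3)\to X$ be $C^r$, with $|D^iG|\le M$ for $1\le i\le r$, where $M\ge1$. We claim that, for each $r$-chart $\sigma$,
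$$G(\sigma(I)\cap\mathbb B)\cap\mathbb B\ \text{ is covered by at most }c(m,r)M^{m/r}\ r\text{-charts}.\tag{2.3}$$

In proving this, $c$ denotes constants depending only on $m$ and $r$. We may assume that $\sigma(I)$ meets $\mathbb B$. Then $G\circ\sigma$ is defined on $I$, and $|D^r(G\circ\sigma)|\le cM$. Cover $I$ by at most $cM^{m/r}$ open subcubes, so small that after rescaling each subcube to $I$ the resulting map $h$ satisfies $|D^rh|\le1$.

Let $Q$ be the Taylor polynomial of $h$ of degree $r-1$ at the centre of $I$. Then
$$|D^i(h-Q)|\le1\qquad(0\le i\le r).$$
The coefficients of $Q$ span a Euclidean subspace of $X$ of dimension at most $r^m$. In orthonormal coordinates on this subspace,
$$Z=\{(t,Q(t)):t\in I,\ |Q(t)|\le2\}$$
is a semialgebraic set of dimension at most $m$. Its ambient dimension, degrees and diameter are bounded in terms of $m$ and $r$.

After a fixed affine rescaling, the Algebraic Lemma covers $Z$ by at most $c$ maps $(\varphi,Q\circ\varphi)$ with derivatives up to order $r$ bounded by $c$. The images of the maps $\varphi$ cover $\{t:|h(t)|\le1\}$. By the chain rule,
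$$h\circ\varphi=Q\circ\varphi+(h-Q)\circ\varphi$$
also has derivatives up to order $r$ bounded by $c$. One more subdivision proves (2.3).

*Iteration.* Choose $r\ge2$ with $\ell^{m/r}\le e^{\delta/2}$. Then choose an integer $p$ with $c(m,r)2^{m/r}\le e^{\delta p/2}$. For $x\in K$ set
$$G_x(w)=\rho^{-1}\big(S^p(x+\rho w)-S^px\big).$$
We have $|DG_x(0)|\le\ell^p$ and $D^iG_x(w)=\rho^{i-1}D^iS^p(x+\rho w)$. So for small $\rho$, all the maps $G_x$ satisfy the hypothesis of (2.3) with $M=2\ell^p$. The number of charts in (2.3) is then at most $e^{\delta p}$.

For $jp\le n$ put
$$Y_j=\rho^{-1}\big(S^{jp}(D\cap O_n(x,\rho))-S^{jp}x\big)\subset\mathbb B.$$
Then $Y_{j+1}=G_{S^{jp}x}(Y_j)$. The set $Y_0$ is covered by a number $C$ of $r$-charts that does not depend on $x$ or $n$. By (2.3), $Y_j$ is covered by $Ce^{\delta jp}$ $r$-charts.

Take $j=\lfloor n/p\rfloor$. Each of the remaining iterates, fewer than $p$ in number, acts on a subset of a $\rho$-ball centred in $K$, where $S$ is $\ell$-Lipschitz. The estimate follows. ∎

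### 2.3. Counting orbits

**Lemma 2.4.** *Assume (F). For each $\rho>0$ there are $C$ and $q'$ such that, for every $n$, the set $K$ is covered by at most $C(n+1)^{q'}$ sets $O_n(x,\rho)$ with $x\in K$.*

*Proof.* Fix a finite $\rho/4$-net of $K$. Given $x\in K$, put $n_0=0$, and let $n_{i+1}$ be the first $j>n_i$ with $|S^jx-S^{n_i}x|\ge\rho/4$. By (F), the number of these times is bounded by some $q'$ independent of $x$.

Record the times $n_i\le n$, and for each of them a point of the net within $\rho/4$ of $S^{n_i}x$. There are at most $C(n+1)^{q'}$ possible records. Two orbits with the same record stay within $\rho$ of each other up to time $n$. ∎

### 2.4. Proof of Theorem 2.1

We show that every long orbit has a stay near one fixed point that is much longer than the time remaining afterwards. The tracking error at the end of that stay is too small to be amplified in the remaining time.

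*Constants independent of $\delta$.* The fixed points in $K$ form a compact set. Cover it by finitely many tracking neighbourhoods $U_1,\dots,U_J$, with discs $D_1,\dots,D_J$ and a common $\theta<1$. By compactness there is $\tau>0$ such that
$$x\in K,\ |Sx-x|<\tau\quad\Longrightarrow\quad O(x,\tau)\subset U_l\text{ for some }l.\tag{2.4}$$
Let $q$ be given by (F) for this $\tau$. Choose an integer $b\ge2$ with $\theta^{b-1}\ell\le e^{-2}$, and set $\Lambda=b^q$.

*Constants depending on $\delta$.* Take $\rho$ from Lemma 2.3, and choose $j_0$ with $\theta^{j_0}\le\rho/2$. It suffices to treat integers $k\ge\max(j_0,1)$ with $e^{-2k}\le\rho/2$.

*Approximating an orbit.* Let $x\in K$ and $n=\Lambda k$. Apply (F) to the times
$$n-b^qk<n-b^{q-1}k<\dots<n-k.$$
We obtain $t\in\{k,bk,\dots,b^{q-1}k\}$ such that the orbit segment with times in $[n-bt,n-t]$ has diameter less than $\tau$. By (2.4), this segment lies in some $U_l$.

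Put $x'=S^{n-bt}x$. By tracking, there is $y\in D_l$ with
$$|S^jy-S^jx'|\le\theta^j\qquad(0\le j\le(b-1)t).$$
For the remaining $t$ steps, induction using $|DS|\le\ell$ near $K$ gives
$$|S^jy-S^jx'|\le\theta^{(b-1)t}\ell^{\,j-(b-1)t}\le e^{-2t}\le e^{-2k}\qquad((b-1)t\le j\le bt).$$
Set $n'=bt-j_0$ and $y'=S^{j_0}y$. Then
$$y'\in S^{j_0}D_l\cap O_{n'}(S^{j_0}x',\rho/2),\qquad |S^{n'}y'-S^nx|\le e^{-2k}\le\tfrac12e^{-k}.$$

*Counting.* By Lemma 2.4, $S^{j_0}x'\in O_{n'}(x'',\rho/2)$, where $x''$ belongs to a fixed list of at most $C(n'+1)^{q'}$ points of $K$. Hence $S^nx$ lies within $e^{-k}/2$ of the set
$$S^{n'}\big(S^{j_0}D_l\cap O_{n'}(x'',\rho)\big).$$
There are $q$ choices of $t$ and $J$ choices of $l$. Each $S^{j_0}D_l$ is an $m$-disc that does not depend on $k$, and $n'\le\Lambda k$. Lemma 2.3 with $\varepsilon=e^{-k}/2$ therefore gives
$$\mathcal N(S^{\Lambda k}K,e^{-k})\le C_\delta(\Lambda k+1)^{q'}e^{\delta\Lambda k}e^{mk}.$$
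Since $\delta$ is arbitrary and $\Lambda$ does not depend on it, (2.2) follows. ∎

### 2.5. Proof of Theorem B

We check (F) for $K=\mathcal A$. Given $\tau$, surround the fixed points by open balls of diameter less than $\tau$, so small that $S$ maps no point of one ball into another. An orbit segment of diameter at least $\tau$ must contain a point outside these balls.

Outside the balls, $\Phi(x)-\Phi(Sx)\ge c>0$ by compactness. So an orbit is outside the balls at no more than $(\max\Phi-\min\Phi)/c$ times. Each time belongs to at most two of the segments in (F), and (F) follows.

Lemma 2.2 and Theorem 2.1 now give $\dim_F\mathcal A\le\max_em(e)$. The local unstable manifold of $e$ has dimension $m(e)$ and lies in $\mathcal A$, so $\dim_H\mathcal A\ge\max_em(e)$. ∎

## 3. The liquid crystal semigroup

### 3.1. Notation and quoted results

From now on, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. Put $A=1-\Delta$ and
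$$\|(u,h)\|_s^2=\|A^{s/2}u\|^2+\lambda\|A^{(s+1)/2}h\|^2,$$
with inner product $\langle\cdot,\cdot\rangle_s$. For $s\ge0$ this is our norm on $X^s$. We also use it for $s=-1$.

Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\nabla\cdot M)_i=\sum_j\partial_jM_{ij}$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. Let $\mathbb P$ be the orthogonal projection onto $H$. Define
$$J_du=\alpha(\nabla u)d-(1-\alpha)(\nabla u)^Td,\qquad B_du=u\cdot\nabla d-J_du.$$
The formal adjoints, with values in $H$, are
$$J_d^*g=-\mathbb P\nabla\cdot\big(\alpha\,g\otimes d-(1-\alpha)\,d\otimes g\big),\qquad B_d^*g=\mathbb P\big((\nabla d)^Tg\big)-J_d^*g.$$
Since $(\nabla d)^Tf(d)$ is a gradient, (1.1) can be written for $z=(v,d)$ as
$$z_t=G(z):=\big(\nu\Delta v-\mathbb P(v\cdot\nabla v)+\lambda B_d^*\mu,\ \ -B_dv-\gamma\mu\big).\tag{3.1}$$
Set
$$E(d)=\tfrac12\|\nabla d\|^2+\frac1{4\eta^2}\int(|d|^2-1)^2,\qquad \mathcal E(z)=\tfrac12\|v\|^2+\lambda E(d),\qquad \mathcal D(z)=\nu\|\nabla v\|^2+\lambda\gamma\|\mu\|^2.$$

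We use three published results.

**(Q1)** [WXL] Each $z_0\in X^1$ gives a unique global solution in $L^\infty(0,\infty;X^1)\cap L^2_{\rm loc}([0,\infty);X^2)$. It satisfies $\frac d{dt}\mathcal E(z)=-\mathcal D(z)$.

**(Q2)** [GW] For each integer $s\ge2$, some ball of $X^s$ absorbs every bounded subset of $X^1$. There is a global attractor $\mathcal A$: it is compact in $X^1$, satisfies $\Sigma(t)\mathcal A=\mathcal A$, and attracts bounded sets.

**(Q3)** (Łojasiewicz–Simon inequality [Si, WXL].) If $\mu(d_*)=0$, there are $\vartheta\in(0,\frac12]$ and $C$ such that $|E(d)-E(d_*)|^{1-\vartheta}\le C\|\mu(d)\|$ for all $d$ near $d_*$ in $H^2$.

Write $S=\Sigma(1)$. By (Q1), the fixed points of $S$ are exactly the equilibria $(0,d_*)$ with $\mu(d_*)=0$. They are smooth by elliptic regularity.

### 3.2. Analyticity

The coupling terms in (1.1) are of top order. We use their cancellation to invert the linearized problem in the space
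$$W_T=L^2(0,T;X^2)\cap H^1(0,T;X^0)\hookrightarrow C([0,T];X^1).$$

**Proposition 3.1.** *The map $z_0\mapsto\Sigma(\cdot)z_0$ is real analytic from $X^1$ to $W_T$. At each equilibrium $e$, the operator $DS(e)$ is compact on $X^1$.*

*Proof.* For $w=(u,h)$ put
$$\mathbf Dw=(\nu\Delta u,\gamma\Delta h),\qquad \mathbf C_dw=(\lambda J_d^*\Delta h,\ J_du).$$
Then $G(z)=\mathbf Dz+\mathbf C_dz+R_2(z,z)+R_f(z)$, where
$$R_2(z,w)=-\big(\mathbb P(v\cdot\nabla u+\lambda(\nabla d)^T\Delta h),\ v\cdot\nabla h\big),\qquad R_f(z)=-\big(\lambda J_d^*f(d),\ \gamma f(d)\big).$$
Since $H^2$ is an algebra, $R_f:X^1\to X^0$ is a continuous polynomial. The product rule $H^2\cdot H^1\subset H^1$ and the embeddings $H^1\subset L^6$, $H^{1/2}\subset L^3$ give
$$\|\mathbf C_dw\|_0\le C\|d\|_{H^2}\|w\|_2,\qquad \|R_2(z,w)\|_0\le C\big(\|z\|_1\|w\|_{3/2}+\|z\|_{3/2}\|w\|_1\big).\tag{3.2}$$
Consequently
$$\Theta:W_T\to L^2(0,T;X^0)\times X^1,\qquad \Theta(z)=(z_t-G(z),z(0)),$$
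is a continuous polynomial. The same bounds show that the solutions in (Q1) belong to $W_T$.

For smooth $w$, the identity $\Delta h=h-Ah$ gives
$$\langle\mathbf C_dw,Aw\rangle_0=\lambda(\Delta h,J_dAu)+\lambda(AJ_du,Ah)=\lambda(J_d^*h,Au)+\lambda([A,J_d]u,Ah).$$
The commutator is $[A,J_d]u=-J_{\Delta d}u-2\sum_iJ_{\partial_id}\,\partial_iu$. Its $L^{3/2}$ norm is at most $C\|d\|_{H^2}\|u\|_{H^2}$, while $\|Ah\|_{L^3}\le C\|w\|_{3/2}$. Therefore
$$|\langle\mathbf C_dw,Aw\rangle_0|\le C\|d\|_{H^2}\|w\|_2\|w\|_{3/2}.\tag{3.3}$$
By density this holds for all $w\in X^2$.

Now
$$DG(z)w=\mathbf Dw+\mathbf C_dw+\mathbf C_hz+R_2(z,w)+R_2(w,z)+DR_f(z)w.$$
Use (3.2), (3.3), the inequality $\|w\|_{3/2}^2\le\|w\|_1\|w\|_2$ and Young's inequality. For $\|z\|_1\le M$ we obtain
$$
\begin{aligned}
\langle DG(z)w,Aw\rangle_0&\le-\tfrac12\min(\nu,\gamma)\|w\|_2^2+C_M(1+\|z\|_2^2)\|w\|_1^2,\\
\|DG(z)w\|_0&\le C_M\big(\|w\|_2+\|z\|_2\|w\|_1\big).
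\end{aligned}\tag{3.4}
$$

Fix $z\in W_T$, so that $\|z\|_2^2$ is integrable in time. Consider
$$w_t-DG(z)w=g\in L^2(0,T;X^0),\qquad w(0)=w_0\in X^1.$$
Test the Fourier–Galerkin approximations with $Aw$. The first inequality in (3.4) and Gronwall's lemma bound them in $L^\infty(0,T;X^1)\cap L^2(0,T;X^2)$. The second inequality bounds their time derivatives in $L^2(0,T;X^0)$. A weak limit is a solution in $W_T$. It is unique by the same estimate, since $\frac d{dt}\|w\|_1^2=2\langle w_t,Aw\rangle_0$ for $w\in W_T$.

Thus $D\Theta(z)$ is an isomorphism for every $z$. Also $\Theta$ is injective: apply the same estimate to $w=z-z'$, using $G(z)-G(z')=\int_0^1DG(z'+sw)w\,ds$. The analytic inverse function theorem proves the first assertion.

At an equilibrium, $w(t)=D\Sigma(t)(e)w_0$ solves $w_t=DG(e)w$. By (3.4), $\|w(1)\|_1\le C\|w(t)\|_1$ for $0\le t\le1$. Hence $\|w(1)\|_1\le C\|w\|_{L^2(0,1;X^1)}$. The map $w_0\mapsto w$ is bounded into $W_1$, which embeds compactly in $L^2(0,1;X^1)$ by the Aubin–Lions lemma. So $DS(e)$ is compact. ∎

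### 3.3. Bounded fluctuation

Let $\mathcal B$ be a closed absorbing ball of $X^3$. Choose $t_0$ with $\Sigma(t)\mathcal B\subset\mathcal B$ for $t\ge t_0$, and let $\mathcal K$ be the closure in $X^1$ of $\bigcup_{t\ge t_0}\Sigma(t)\mathcal B$. Then $\mathcal K$ is compact in $X^1$, bounded in $X^3$, positively invariant and absorbing. Moreover $\mathcal A=\bigcap_{t\ge0}\Sigma(t)\mathcal K$.

**Proposition 3.2.** *The map $S$ satisfies (F) on $\mathcal K$, and hence on $\mathcal A$.*

*Proof.* Near an equilibrium $e$, (Q3) and Poincaré's inequality give
$$|\mathcal E(z)-\mathcal E(e)|^{1-\vartheta}\le C\big(\|v\|^{2(1-\vartheta)}+\|\mu\|\big)\le C\mathcal D(z)^{1/2}.$$
Cover the compact set of equilibria by finitely many such neighbourhoods. On the rest of $\mathcal K$, the continuous function $\mathcal D$ has a positive lower bound. Taking the smallest exponent, we find a finite set $\mathcal C\subset\mathbb R$ and $\vartheta>0$ such that
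$$\operatorname{dist}(\mathcal E(z),\mathcal C)^{1-\vartheta}\le C\mathcal D(z)^{1/2}\qquad(z\in\mathcal K).$$
Along a solution, $\mathcal E(z(t))$ is $C^1$ and nonincreasing. For solutions in $\mathcal K$, a change of variables therefore gives the uniform bound
$$\int_0^\infty\mathcal D^{1/2}\,dt=\int_{\{\mathcal D>0\}}\mathcal D^{-1/2}\Big|\frac{d\mathcal E}{dt}\Big|\,dt\le C\int_0^{\max_{\mathcal K}\mathcal E}\operatorname{dist}(s,\mathcal C)^{\vartheta-1}\,ds<\infty.$$

We have $\|B_du\|\le C\|d\|_{H^2}\|u\|_{H^1}$, and by duality $\|B_d^*\mu\|_{H^{-1}}\le C\|d\|_{H^2}\|\mu\|$. Also $\|v\cdot\nabla v\|_{H^{-1}}\le C\|v\|_{L^4}^2$. So (3.1) gives $\|z_t\|_{-1}\le C\mathcal D(z)^{1/2}$ on $\mathcal K$. Thus the orbits in $\mathcal K$ have uniformly bounded length for the norm $\|\cdot\|_{-1}$.

By compactness, for each $\tau>0$ there is $c(\tau)>0$ such that $z,z'\in\mathcal K$ and $\|z-z'\|_1\ge\tau$ imply $\|z-z'\|_{-1}\ge c(\tau)$. Each segment of diameter at least $\tau$ therefore uses at least $c(\tau)$ of the total length. This proves (F). ∎

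## 4. The equilibria

Let $L_0=-\Delta-\eta^{-2}$, acting on $\mathbb R^2$-valued fields. Let $\Pi$ be the Fourier projection onto the modes with $2\pi\eta|k|<1$. Its range is the negative spectral subspace of $L_0$ and has real dimension $N$.

### 4.1. The index

**Proposition 4.1.** *The origin has index $m(0)=\overline N$. Every other equilibrium has $m(e)\le N$.*

*Proof.* At $e=(0,d_*)$ the linearized system is
$$u_t=\nu\Delta u+\lambda B_{d_*}^*L_*h,\qquad h_t=-B_{d_*}u-\gamma L_*h,$$
where
$$L_*=-\Delta+f'(d_*)=L_0+\eta^{-2}\big(|d_*|^2I+2\,d_*\otimes d_*\big).$$
For $d_*=0$ the system decouples, and
$$DS(0)=\operatorname{diag}(e^{\nu\Delta},e^{-\gamma L_0}).\tag{4.1}$$
Since velocities have mean zero, $m(0)=\overline N$.

In general, put $\mathfrak q(u,h)=\|u\|^2+\lambda(L_*h,h)$. The self-adjoint operator $L_*$ has discrete spectrum, so $(L_*h,h)\le C\|L_*h\|^2$. Along linearized solutions,
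$$\frac d{dt}\mathfrak q=-2\nu\|\nabla u\|^2-2\lambda\gamma\|L_*h\|^2\le-c\,\mathfrak q$$
for some $c>0$.

The linearized semigroup commutes with $DS(e)$, so it preserves the finite-dimensional space $X_+$. There it has the form $e^{tM}$, where all eigenvalues of $M$ have nonnegative real part. Thus $e^{-tM}$ grows at most polynomially as $t\to+\infty$. For $w\in X_+$,
$$\mathfrak q(w)\le e^{-ct}\,\mathfrak q(e^{-tM}w)\longrightarrow0.$$
Hence every $(u,h)\in X_+$ satisfies
$$\|u\|^2+\lambda(L_0h,h)+\lambda\eta^{-2}\int\big(|d_*|^2|h|^2+2(d_*\cdot h)^2\big)\le0.$$

Suppose $d_*\not\equiv0$ and $\Pi h=0$. All three terms are then nonnegative, so they vanish. It follows that $u=0$, that $h\in\ker L_0$ is a trigonometric polynomial, and that $h$ vanishes on the nonempty open set $\{d_*\ne0\}$. So $h=0$. Therefore $(u,h)\mapsto\Pi h$ is injective on $X_+$, and $m(e)\le N$. ∎

### 4.2. The attractor near the origin

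The next result gives the lower bound for the dimension. It also shows that the $\overline N-N$ neutral directions at the origin add nothing to the dimension of $\mathcal A$. Let $X^u=\{0\}\times\operatorname{ran}\Pi$, and write $\Pi$ also for the orthogonal projection of $X^1$ onto $X^u$.

**Proposition 4.2.** *There is an analytic map $\psi$ from a neighbourhood of $0$ in $X^u$ to $X^1$, with $\psi(0)=0$ and $\Pi\psi(\xi)=\xi$, whose image is contained in $\mathcal A$ and is a neighbourhood of $0$ in $\mathcal A$.*

*Proof.* Put
$$\kappa=\min\{\eta^{-2}-4\pi^2|k|^2:2\pi\eta|k|<1\}>0,\qquad \sigma=\gamma\kappa/8,\qquad T=DS(0).$$
By (4.1), the inverse of $T|_{X^u}$ has norm at most $e^{-\gamma\kappa}$, and $T$ has norm at most $1$ on the orthogonal complement of $X^u$.

*Step 1: construction of $\psi$.* This is the usual sequence-space construction of the strong unstable manifold. Let $Y$ be the Banach space of sequences $\mathbf z=(z_j)_{j\le0}$ with finite norm $\sup_je^{-\sigma j}\|z_j\|_1$. Define
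$$\Psi(\mathbf z)=\big((z_j-Sz_{j-1})_{j\le0},\ \Pi z_0\big)\in Y\times X^u.$$
The power series of $S$ at $0$ acts termwise on sequences, with the same bounds. So $\Psi$ is analytic near $0$. Since $0<\sigma<\gamma\kappa$, the operator $D\Psi(0)$ has the bounded inverse $(\mathbf g,\xi)\mapsto\mathbf z$ given by
$$z_j=T^j\xi-\sum_{j<i\le0}T^{j-i}\Pi g_i+\sum_{i\le j}T^{j-i}(1-\Pi)g_i.$$

By the inverse function theorem, the backward orbits of $S$ near $0$ in $Y$ are exactly the sequences $\Psi^{-1}(0,\xi)$ with $\xi$ near $0$. Let $\psi(\xi)$ be the zeroth term of this sequence. It has a bounded backward orbit, so it lies in $\mathcal A$.

It remains to show that each point of $\mathcal A$ close to $0$ has a backward orbit that is small in $Y$.

*Step 2: an inequality on $\mathcal A$.* We have
$$\mathcal E(z)-\mathcal E(0)=\frac12\|v\|^2+\frac\lambda2(L_0d,d)+\frac\lambda{4\eta^2}\|d\|_{L^4}^4.\tag{4.2}$$
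At an equilibrium, $(L_0d,d)=-\eta^{-2}\|d\|_{L^4}^4$, so (4.2) is nonpositive. The maximum of $\mathcal E$ on $\mathcal A$ is attained at an equilibrium, because $\mathcal E$ must be constant on a backward orbit in $\mathcal A$ of a maximum point. Hence (4.2) is nonpositive on all of $\mathcal A$.

Put $p=\Pi d$. On $\mathcal A$ we then have $-\eta^{-2}\|p\|^2\le(L_0d,d)\le0$. The first inequality and (4.2) give $\|v\|^2+\|d\|_{L^4}^4\le C\|p\|^2$. The second gives $\|\nabla d\|\le\eta^{-1}\|d\|$. Therefore
$$\|v\|\le C\|p\|,\qquad \|d\|_{L^4}+\|d\|_{H^1}\le C\|p\|^{1/2}\qquad\text{on }\mathcal A.\tag{4.3}$$

*Step 3: backward decay.* Every point of $\mathcal A$ lies on a complete trajectory $z(t)$ in $\mathcal A$. Test the director equation with $p$. All norms on $\operatorname{ran}\Pi$ are equivalent, so (4.3) gives
$$
\begin{aligned}
\frac12\frac d{dt}\|p\|^2&=-\gamma(L_0p,p)-\gamma\eta^{-2}(|d|^2d,p)-(v,B_d^*p)\\
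&\ge\gamma\kappa\|p\|^2-C\big(\|d\|_{L^4}^3+\|v\|\,\|d\|_{H^1}\big)\|p\|\\
&\ge\gamma\kappa\|p\|^2-C\|p\|^{5/2}.
\end{aligned}
$$
If $\|p(0)\|$ is small, it follows that $\|p(t)\|\le e^{\gamma\kappa t/2}\|p(0)\|$ for all $t\le0$. Since $\mathcal A$ is bounded in $X^2$, interpolation and (4.3) give
$$\|z(t)\|_1\le\|z(t)\|_0^{1/2}\|z(t)\|_2^{1/2}\le C\|p(t)\|^{1/4}\le C\|p(0)\|^{1/4}e^{\sigma t}\qquad(t\le0).$$
So $(z(j))_{j\le0}$ is small in $Y$ when $z(0)$ is close to $0$. By Step 1, $z(0)=\psi(\Pi z(0))$. ∎

## 5. Proof of Theorem A

Part 3 follows from Propositions 3.1 and 4.2.

### Part 1: the global attractor

By Proposition 4.2, $\Pi\mathcal A$ contains a ball of $X^u$. Hence $\dim_H\mathcal A\ge N$.

For the upper bound, apply Theorem 2.1 with $X=X^1$, $K=\mathcal A$ and $m=N$. Its hypotheses hold for the following reasons.

- The map $S$ is $C^\infty$ by Proposition 3.1.
- Condition (F) holds by Proposition 3.2.
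- Every nonzero equilibrium is $N$-tracked, by Proposition 4.1 and Lemma 2.2.
- The origin is $N$-tracked in $\mathcal A$. Indeed, by Proposition 4.2 the image under $\psi$ of a small cube centred at $0$ is an $N$-disc containing all points of $\mathcal A$ near $0$. So one can take $y=x$ in (2.1).

Thus $N\le\dim_H\mathcal A\le\dim_F\mathcal A\le N$.

### Part 2: an exponential attractor of dimension at most $\overline N$

As in the classical construction [EFNT], we add to $\mathcal A$ the forward orbits of a sequence of finite nets. We choose the nets sparse enough that these orbits do not raise the dimension.

By Proposition 4.1 and Lemma 2.2, all equilibria are $\overline N$-tracked in $\mathcal K$. Theorem 2.1 gives $\Lambda$ such that, for every $\delta>0$,
$$\mathcal N(\Sigma(\Lambda k)\mathcal K,e^{-k})\le C_\delta e^{(\overline N+\delta)k}.\tag{5.1}$$
Put $a=\overline N+1$. Since $\Sigma(a\Lambda k)\mathcal K\subset\Sigma(\Lambda k)\mathcal K$, the set $\Sigma(a\Lambda k)\mathcal K$ contains a $2e^{-k}$-net $F_k$ with $\#F_k\le Ce^{ak}$. Define
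$$\mathcal M=\mathcal A\cup\bigcup_{k\ge1}\bigcup_{t\ge0}\Sigma(t)F_k\subset\mathcal K.$$
This set is positively invariant. For $t\ge a\Lambda k$, the set $\Sigma(t)\mathcal K$ lies within $2e^{-k}$ of $F_k$. Since $\mathcal K$ is absorbing, $\mathcal M$ attracts bounded sets exponentially.

For each integer $l\ge1$,
$$\mathcal M\subset\Sigma(\Lambda l)\mathcal K\cup\Gamma_l,\qquad \Gamma_l=\bigcup_{k<l/a}\ \bigcup_{0\le t\le\Lambda l}\Sigma(t)F_k\subset\mathcal M.\tag{5.2}$$
Both $\Sigma(\Lambda l)\mathcal K$ and $\Gamma_l$ are compact. So a point of $\overline{\mathcal M}$ lies either in some $\Gamma_l$ or in $\bigcap_l\Sigma(\Lambda l)\mathcal K=\mathcal A$. Hence $\mathcal M$ is closed, and therefore compact.

Since $\mathcal K$ is bounded in $X^3$, the time derivative $G(z)$ is bounded in $X^1$ on $\mathcal K$. Thus $\Gamma_l$ consists of at most $Ce^l$ arcs, each of length at most $Cl$. By (5.1) and (5.2),
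$$\mathcal N(\mathcal M,e^{-l})\le C_\delta e^{(\overline N+\delta)l}+Cl\,e^{2l}.$$
Since $\overline N\ge2$, we conclude that $\dim_F\mathcal M\le\overline N$.

### Part 2: optimality

Let $\mathcal M'$ be any exponential attractor, and let $\mathbb B$ be the closed unit ball of $X^1$. For some $C,\omega>0$, the set $S^n\mathbb B$ lies within $\varepsilon_n=Ce^{-\omega n}$ of $\mathcal M'$ for all large $n$.

Apply Lemma 2.2 with $e=x=0$. By (4.1), $P_+$ is an orthogonal projection of rank $\overline N$. For every $\theta<1$ close to $1$, the lemma gives $\tau>0$ such that $P_+S^n\mathbb B$ contains the ball of radius $\tau\theta^n$ in $X_+$, for every $n$.

A cover of $\mathcal M'$ by $\varepsilon_n$-balls therefore gives a cover of this ball by the same number of $2\varepsilon_n$-balls. Comparing volumes in $X_+$,
$$\mathcal N(\mathcal M',\varepsilon_n)\ge\Big(\frac{\tau\theta^n}{2\varepsilon_n}\Big)^{\overline N}.$$
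Hence $\dim_F\mathcal M'\ge\overline N\,(1+\omega^{-1}\log\theta)$. Letting $\theta\to1$ gives $\dim_F\mathcal M'\ge\overline N$. In particular $\dim_F\mathcal M=\overline N$, and Theorem A is proved. ∎

**Remark.** Part 1 holds in the metric of every $X^s$ with $s\ge0$. Indeed, $\mathcal A$ is bounded in all these spaces by (Q2). By interpolation, the identity map of $\mathcal A$ between any two of these metrics is Hölder continuous with every exponent less than $1$, so it preserves both dimensions.
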